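\documentclass{amsart}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\LL{{\mathbb L}}
\def\RR{{\mathcal R}}
\def\OO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\ord{\operatorname{ord}}
\def\vol{\operatorname{vol}}
\def\Pf{\operatorname{Pf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pfaffian double mirrors without genericity]{Stringy $E$-functions of Pfaffian double mirrors without genericity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every choice of the linear subspace, the two dual Calabi-Yau sections of Pfaffian varieties are simultaneously log terminal of the expected dimension, and that they then have the same stringy $E$-function. This follows from an identity of motivic zeta functions that holds for all sizes, all ranks and all subspaces.
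\end{abstract}

\maketitle

\section{Introduction}

Two families of Calabi-Yau varieties with a common mirror family are called double mirrors. Their members are expected to share many invariants even when they are not birational. The basic example, due to R\o dland \cite{Rodland}, pairs threefold linear sections of $G(2,7)$ with linear sections of the variety of $7\times 7$ skew matrices of rank at most four.

\medskip
The general form of this construction was proposed by Kuznetsov \cite{Kuz}. Let $V$ be a complex vector space of dimension $n$, and let $k$ and $k'$ be positive integers with $k+k'=\lfloor n/2\rfloor$. For a subspace $W\subset\Lambda^2V^\vee$, let $X_W\subset \PP W^\perp$ be the scheme of bivectors of rank at most $2k$, and let $Y_W\subset\PP W$ be the scheme of forms of rank at most $2k'$. If $n$ is odd and $W$ is generic of dimension $nk$, these are Calabi-Yau varieties, and Borisov and Libgober \cite{BL} proved that they have the same stringy Hodge numbers. Han \cite{Han} extended the comparison to generic $W$ of any dimension. He also treated even $n$, where the stringy $E$-function has to be modified by the ideal of the locus of lower rank. For $n=7$, a relation in the Grothendieck ring was found in \cite{Bor}.

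\medskip
Genericity is essential to the arguments of \cite{BL,Han}. It ensures that a log resolution of the Pfaffian variety restricts to a log resolution of the linear section. For special $W$ the two sides acquire new singularities, for which no uniform resolution is available, and the stringy $E$-functions do change (Remark \ref{node}). In R\o dland's case it is known that if $X_W$ and $Y_W$ are threefolds, then they are simultaneously smooth \cite{BC}. Our first result is that the equality of stringy $E$-functions holds as soon as one of the two sections has the expected dimension and a stringy $E$-function.

\bigskip
{\bf Theorem \ref{main}} (for odd $n$){\bf .}
Let $W$ be an arbitrary subspace of dimension $nk$. Then $X_W$ is log terminal of the expected dimension if and only if $Y_W$ is. In this case
$$E_{st}(X_W;u,v)=E_{st}(Y_W;u,v),$$
and the equality already holds in the completed Grothendieck ring of varieties.

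\bigskip
The same is true for even $n$ and $\dim W=(n-1)k$, with Han's modification.

\medskip
The remaining hypotheses can be removed too. To every linear section, of any dimension and with any singularities, we attach a motivic zeta function $\zeta(\,\cdot\,;T)$. It converges at $T=1$ exactly when the section is log terminal of the expected dimension, and its value there gives the stringy $E$-function. Let $\LL$ be the class of the affine line. Put $e=\dim W-nk$ for odd $n$ and $e=\dim W-(n-1)k$ for even $n$.

\bigskip
{\bf Theorem \ref{main.zeta}.}
For all $n$ and $k$ and every proper nonzero subspace $W$,
$$
\zeta(X_W;T)-\zeta(Y_W;\LL^eT)=\frac{1-\LL^e}{1-\LL^{-1}}\binom{k+k'}{k}_{\LL^{-2}}T .
$$

\bigskip
For generic $W$ both series are linear in $T$, and one recovers the comparison theorems of \cite{BL,Han}.

\medskip
The proof uses no hypergeometric identities. We show that for odd $n$ the canonical motivic measures on the two Pfaffian cones are Fourier transforms of each other. Several of the ideas involved are borrowed. Deducing a functional equation from the uniqueness of a semi-invariant distribution goes back to Weil \cite{Weil} and is standard for prehomogeneous vector spaces \cite{Igusa}. Motivic Fourier transforms are developed in \cite{CL}; we construct the elementary version that we need. Fourier transforms of the rank strata of skew matrices were studied over finite fields in \cite{DG} and for $\mathcal D$-modules in \cite{Raicu}. Rossmann \cite{Ros} proved related dualities for average sizes of kernels in arbitrary modules of matrices over finite rings. Our convergence criterion is a variant, with singular ambient space, of the criteria of Musta\c t\u a \cite{Mus} and Aizenbud and Avni \cite{AA}.

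\medskip
Section \ref{sec.def} contains the definitions and precise statements. In Section \ref{sec.meas} we study the canonical measure of a Pfaffian cone, and in Section \ref{sec.four} we compute its Fourier transform. Section \ref{sec.comp} proves the main theorems for odd $n$. In Section \ref{sec.even} we obtain the even case by projection from dimension $n+1$. This gives the explanation of the modified $E$-function asked for in \cite{Han}. For generic $W$ we also find a dual expression for the unmodified one. Section \ref{sec.join} extends the results to joins and to some nonlinear sections, and Section \ref{sec.last} contains examples and comments. The convergence criterion is proved in Section \ref{Appendix}.

\section{Pfaffian double mirrors and their stringy invariants}\label{sec.def}

Let $\dim V=n\geq4$ and $r=\lfloor n/2\rfloor$, and fix positive integers $k,k'$ with $k+k'=r$. Put $h=n$ if $n$ is odd and $h=n-1$ if $n$ is even. The space $M=\Lambda^2V$ has dimension $N=hr$. Let $C_k\subset M$ and $C^\vee_{k'}\subset M^\vee$ be the cones of elements of rank at most $2k$ and $2k'$. They are normal and Gorenstein \cite{KL} (for us, Gorenstein includes Cohen-Macaulay), and
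$$\dim C_k=2nk-2k^2-k=hk+2kk'.$$
Let $W\subset M^\vee$ be any subspace of dimension $l$ with $0<l<N$, and put $e=l-hk$. We consider two scheme-theoretic intersections.
\begin{itemize}
\item $X_W=\PP C_k\cap\PP W^\perp$ is cut out in $\PP C_k$ by $l$ linear equations and has expected dimension $2kk'-1-e$.
\item $Y_W=\PP C^\vee_{k'}\cap\PP W$ is cut out in $\PP C^\vee_{k'}$ by $N-l$ linear equations and has expected dimension $2kk'-1+e$.
\end{itemize}

\medskip
We recall the language of motivic integration \cite{Bat,DL}. Let $\RR$ be the completion of $K_0(\mathrm{Var}_\CC)[\LL^{-1}]$ with respect to the dimension filtration. The elements $\LL^j-1$ with $j\neq0$ are invertible in $\RR$, and the Hodge-Deligne polynomial $E(\,\cdot\,;u,v)$ extends to $\RR$ by continuity. For a smooth variety $Z$ we denote by $\mu$ the motivic measure on arcs, normalized to have total mass $\LL^{-\dim Z}[Z]$. We will use the change of variables formula in the following form \cite[Lemma 1.17]{DL}. Suppose that a morphism of smooth varieties of equal dimension is injective on a cylinder $A$ of arcs, and that its Jacobian has constant finite order $j$ on $A$. Then the image of $A$ is a cylinder of measure $\LL^{-j}\mu(A)$.

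\medskip
Let $P$ be a normal Gorenstein variety with a nonzero ideal sheaf $\fa$. Choose a log resolution $f:P'\to P$ with $\fa\OO_{P'}=\OO(-G)$, and write
$$K_{P'/P}-G=\sum_j(a_j-1)D_j,$$
where $\bigcup D_j$ has simple normal crossings. The pair $(P,\fa)$ is \emph{log terminal} if all $a_j$ are positive. It then has a \emph{canonical measure} on arcs and a \emph{stringy class},
\begin{equation}\label{st}
\nu_P(A)=\int_{f^{-1}(A)}\LL^{-\ord(K_{P'/P}-G)}d\mu,\qquad
[P]_{st}=\sum_J[D_J^\circ]\prod_{j\in J}\frac{\LL-1}{\LL^{a_j}-1}.
\end{equation}
Here $D_J^\circ$ is the set of points lying on exactly the $D_j$ with $j\in J$. The measure can be computed on any resolution on which $\fa$ is invertible, and its total mass is $\LL^{-\dim P}[P]_{st}$. We put $E_{st}=E([P]_{st};u,v)$. For $\fa=\OO_P$ this is Batyrev's stringy $E$-function.

\medskip
\emph{Convention.} For odd $n$ we take $\fa=\OO$. For even $n$ we follow \cite{Han} and equip $C_k$ with the ideal generated by the Pfaffians of size $2k$, and $C^\vee_{k'}$ with the ideal generated by those of size $2k'$. Projectivizations and linear sections carry the induced ideals.

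\begin{definition}\label{def.zeta}
Let $(P,\fa)$ be log terminal and let $X\neq P$ be the zero scheme of $l$ sections of a line bundle. We call $X$ a \emph{log terminal section} if it is normal of pure codimension $l$, and $\fa\OO_X$ is nonzero and defines a log terminal pair on each component of $X$. The empty scheme is allowed. For arbitrary $X$ we put
$$
v_m(X)=\LL^{ml}\,\nu_P\{\ord I_X\geq m\},\qquad
\zeta(X;T)=(1-T)\sum_{m\geq1}v_m(X)T^m .
$$
\end{definition}

If $P$ is smooth and $\fa=\OO$, then $v_m(X)$ is the class of the scheme of $(m-1)$-jets of $X$ divided by $\LL^{m(\dim P-l)}$. The following criterion is proved in Section \ref{Appendix}.

\begin{proposition}\label{crit}
The sequence $v_m(X)$ converges in $\RR$ if and only if $X$ is a log terminal section. In this case
$$\zeta(X;1)=\lim_{m\to\infty}v_m(X)=\LL^{l-\dim P}[X]_{st}.$$
\end{proposition}

We can now state the main results. Their proofs are in Sections \ref{sec.comp} and \ref{sec.even}.

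\begin{theorem}\label{main}
Let $W$ be any subspace of dimension $hk$. Then $X_W$ is a log terminal section if and only if $Y_W$ is. In this case $[X_W]_{st}=[Y_W]_{st}$ in $\RR$, and therefore $E_{st}(X_W)=E_{st}(Y_W)$. In particular, if one side has stringy Hodge numbers, then so does the other, and they agree.
\end{theorem}

\begin{theorem}\label{main.zeta}
For every subspace $W$ with $0<\dim W<N$,
$$
\zeta(X_W;T)-\zeta(Y_W;\LL^eT)=\frac{1-\LL^e}{1-\LL^{-1}}\binom{r}{k}_{\LL^{-2}}T,
$$
where $\binom rk_q$ is the Gaussian binomial coefficient.
\end{theorem}

\begin{remark}\label{generic}
Let $W$ be generic. By Bertini's theorem, the equations of $X_W$ and of the $D_j$ are part of a coordinate system at each point of $f^{-1}(X_W)$. Hence for all $m\geq 1$
$$v_m(X_W)=\LL^{l-\dim P}\sum_J[D_J^\circ\cap f^{-1}(X_W)]\prod_{j\in J}\frac{\LL-1}{\LL^{a_j}-1}=\LL^{l-\dim P}[X_W]_{st},$$
and likewise for $Y_W$. Theorem \ref{main.zeta} becomes
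\begin{equation}\label{han}
[Y_W]_{st}-\LL^e[X_W]_{st}=\frac{\LL^e-1}{\LL-1}\binom rk_{\LL^2}.
\end{equation}
Applying $E$ gives the formulas of \cite{BL,Han}.
\end{remark}

\section{Resolutions and canonical measures of Pfaffian cones}\label{sec.meas}

In this section $n$ has either parity, and $\lambda_k$ is the canonical measure of $C_k$ with the \emph{trivial} ideal. We determine its behavior under rescaling and its total mass.

\medskip
Fix a basis $e_1,\ldots,e_n$ of $V$, with coordinates $x_{ij}$ on $M$. Let $\phi$ be the Pfaffian of $(x_{ij})_{i,j\leq2k}$ and put $d=\dim C_k$. The $x_{ij}$ with $i\leq 2k$ and $i<j$ define a morphism $\rho:C_k\to\CC^d$, which is an isomorphism over $\phi\neq0$. Consider the resolution
$$
\pi:Z=\{(U,x):U\in G(2k,V),\ x\in\Lambda^2U\}\to C_k,
$$
and let $\Delta\subset Z$ be the divisor of zeros of $x^{\wedge k}\in\det U$.

\begin{proposition}\label{omega}
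The form $\omega=\phi^{-(n-2k-1)}\bigwedge_{i\leq2k,\,i<j}dx_{ij}$ generates the canonical module of $C_k$ and is semi-invariant under $GL(V)$. Moreover, $K_{Z/C_k}=(n-2k+1)\Delta$.
\end{proposition}

\begin{proof}
The canonical class of $Z$ is $nc_1(U)-c_1(\Lambda^2U)=(n-2k+1)c_1(U)$. So there is a top form on $Z$ with divisor $(n-2k+1)\Delta$. It is unique up to a constant, hence semi-invariant. It generates the canonical module of $C_k$, because $\pi$ is an isomorphism outside $\Delta$ and $\pi(\Delta)=C_{k-1}$ has codimension at least three.

On the chart where $U$ is the row space of $(I\ Q)$, the first $2k$ rows of $x$ are $(A\ AQ)$ with $A$ skew, and $(A,Q)$ identifies the chart with an affine space. Our form is therefore a constant multiple of $\phi^{n-2k+1}dA\,dQ$. This is $\pi^*\omega$, since the Jacobian of $(A,Q)\mapsto(A,AQ)$ is $\phi^{2(n-2k)}$.
\end{proof}

The Pfaffians of size $2k$ generate the ideal $\OO(-\Delta)$ on $Z$. Since $(n-2k)\Delta$ is effective, the Pfaffian varieties with the ideals of our convention are log terminal.

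\medskip
Put $O=\CC[[t]]$ and $F=\CC((t))$, and write $M_O=M\otimes O$ and $M_F=M\otimes F$. A \emph{cylinder of level} $m\in\ZZ$ in $M_F$ is the preimage $A$ of a constructible subset $A_m\subset t^{-s}M_O/t^mM_O$, for some $s\geq -m$. It is a \emph{ball} if $A_m$ is a point. For a cylinder $A\subset M_O$, we write $\lambda_k(A)$ for the measure of the set of arcs of $C_k$ that lie in $A$.

A \emph{rescaling} is a map $\gamma:M_F\to M_F$ of the form $x_{ij}\mapsto t^{c+c_i+c_j}x_{ij}$, with integers $c,c_1,\ldots,c_n$. We put $w(\gamma)=nc+2\sum c_i$, so that
\begin{equation}\label{det}
\det\gamma=t^{\frac12(n-1)w(\gamma)}.
\end{equation}

\begin{proposition}\label{scale}
The function $\lambda_k$ extends to all cylinders in $M_F$ so that $\lambda_k(\gamma A)=\LL^{-kw(\gamma)}\lambda_k(A)$ for every rescaling $\gamma$.
\end{proposition}

\begin{proof}
Suppose first that $A$ and $\gamma A$ lie in $M_O$. Let $A^{(j)}$ be the set of arcs of $C_k$ in $A$ with $\ord\phi=j$. On $\pi^{-1}(A^{(j)})$ the map $\rho\pi$ is injective. Its Jacobian has order $(n-2k-1)j+(n-2k+1)\ord\Delta$ there, and $\ord\Delta\leq j$. By change of variables, $\rho(A^{(j)})$ is a cylinder in $O^d$ and
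$$\lambda_k(A)=\sum_j\LL^{(n-2k-1)j}\mu(\rho(A^{(j)})).$$
Put $\sigma=\sum_{i\leq2k}c_i$ and $\sigma'=\sum_{i>2k}c_i$. The map $\gamma$ multiplies $\phi$ by $t^{kc+\sigma}$. It acts diagonally on $F^d$ with determinant $t^{dc+(n-1)\sigma+2k\sigma'}$. The formula follows from
$$dc+(n-1)\sigma+2k\sigma'-(n-2k-1)(kc+\sigma)=kw(\gamma).$$
For a general cylinder put $\lambda_k(A)=\LL^{nkj}\lambda_k(t^jA)$ with $j\gg0$. By the first case, this is well defined and has the required property.
\end{proof}

\begin{proposition}\label{mass}
We have
$$\lambda_k(M_O)=\prod_{i=1}^k\frac{1-\LL^{-(n+1-2i)}}{1-\LL^{-2i}}.$$
For odd $n$ this equals $\binom rk_{\LL^{-2}}$.
\end{proposition}

\begin{proof}
We start with the motivic form of an integral of Igusa \cite{Igusa}. For integers $s\geq0$,
\begin{equation}\label{igusa}
J_k(s):=\int_{\Lambda^2O^{2k}}\LL^{-s\ord\Pf}d\mu=\prod_{i=1}^k\frac{1-\LL^{-(2i-1)}}{1-\LL^{-(2i-1+s)}}.
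\end{equation}
Indeed, the first row $y\in O^{2k-1}$ has order $j$ on a set of measure $(1-\LL^{-(2k-1)})\LL^{-(2k-1)j}$. A unimodular change of the last $2k-1$ basis vectors, depending piecewise algebraically on $t^{-j}y$, takes $y$ to $(t^j,0,\ldots,0)$. It preserves the measure on the other entries, and the Pfaffian becomes $t^j$ times a Pfaffian of size $2k-2$. Summation over $j$ and induction give \eqref{igusa}.

Since $Z$ is a vector bundle over the Grassmannian, Proposition \ref{omega} gives $\lambda_k(M_O)=\binom n{2k}_{\LL^{-1}}J_k(n-2k+1)$. The factors of $J_k$ cancel every second factor in the numerator and in the denominator of the binomial coefficient.
\end{proof}

For odd $n$ this is equivalent to the formula of \cite{BL} for the stringy $E$-function of a Pfaffian variety.

\section{Fourier transforms of the canonical measures}\label{sec.four}

The goal of this section is Theorem \ref{fourier}. We define the Fourier transform on a class of invariant distributions. Then we show that such a distribution is almost determined by its behavior under rescalings.

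\medskip
The group $K=GL_n(O)$ acts on $M_F/t^mM_O$. By the theory of elementary divisors, every orbit contains exactly one element $\sum_{i=1}^rt^{a_i}e_{2i-1}\wedge e_{2i}$ with $a_1\leq\cdots\leq a_r\leq m$. Thus $t^{-s}M_O/t^mM_O$ is a finite union of locally closed orbits.

\begin{lemma}\label{triv}
Let $\Omega$ be an orbit. Let $S$ be an invariant constructible set in a variety on which some quotient $GL_n(O/t^j)$ of $K$ acts, and let $g:S\to\Omega$ be the restriction of an equivariant morphism. Then $[g^{-1}(B)]=[B][g^{-1}(b)]$ for every constructible $B\subset\Omega$ and every $b\in\Omega$.
\end{lemma}

\begin{proof}
The normal form above exists over any extension of $\CC$, in particular over the function field of $\Omega$. So the orbit map $GL_n(O/t^j)\to\Omega$ has a rational section. Its translates are local sections whose domains cover $\Omega$, and they trivialize $g$.
\end{proof}

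A \emph{lattice} is a finitely generated $O$-submodule $\Gamma$ that spans $M_F$. Its volume is $\vol\Gamma=\LL^{-mN}[\Gamma/t^mM_O]$ for $m\gg0$. Let $(x,y)$ denote the coefficient of $t^{-1}$ in $\langle x,y\rangle$, and let $\Gamma^*\subset M_F^\vee$ be the annihilator of $\Gamma$ under this pairing. Then $(t^mM_O)^*=t^{-m}M_O^\vee$ and $\vol\Gamma\cdot\vol\Gamma^*=1$.

\begin{definition}
An \emph{invariant distribution} on $M_F$ is a function $D$ from cylinders to $\RR$ such that for all $m$ and all cylinders $A$ of level $m$,
\begin{equation}\label{dist}
D(A)=\sum_\Omega[A_m\cap\Omega]\,D(b_\Omega).
\end{equation}
Here $\Omega$ runs over the orbits in $M_F/t^mM_O$, and $b_\Omega$ is any ball in $\Omega$. We say that $D$ has \emph{weight} $\kappa$ if $D(\gamma A)=\LL^{-\kappa w(\gamma)}D(A)$ for all rescalings $\gamma$ and all cosets $A$ of lattices. We allow $\kappa\in\ZZ$ for odd $n$ and $\kappa\in\frac12\ZZ$ for even $n$.
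\end{definition}

The measure $\lambda_k$ is an invariant distribution of weight $k$. To check \eqref{dist} we may assume that $A\subset M_O$ and $m>0$. The arcs of $Z$ with $\ord\Delta=j$ form a $K$-invariant cylinder, whose image in a high jet scheme maps equivariantly to $M_O/t^mM_O$. It remains to apply Lemma \ref{triv} and sum over $j$.

\medskip
For a lattice $\Gamma\subset M_F$ and $y\in M^\vee_F$ put
$$I_D(\Gamma,y)=D\{x\in\Gamma:(x,y)=0\}-D\{x\in\Gamma:(x,y)=1\}.$$
This replaces the integral of an additive character over $\Gamma$.

\begin{proposition}\label{transform}
For every invariant distribution $D$ on $M_F$ there is an invariant distribution $\widehat D$ on $M^\vee_F$ such that
\begin{equation}\label{ft}
\widehat D(y+\Gamma)=\vol\Gamma\cdot I_D(\Gamma^*,y)
\end{equation}
for all $y\in M_F^\vee$ and all lattices $\Gamma\subset M^\vee_F$.
\end{proposition}

\begin{proof}
The spaces $R=t^{-m}M_O/t^sM_O$ and $R^\vee=t^{-s}M^\vee_O/t^mM^\vee_O$ are dual. For a constructible set $S\subset R\times R^\vee$ put
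$$\Psi(S)=[S\cap\{(x,y)=0\}]-[S\cap\{(x,y)=1\}].$$
For a cylinder $B\subset t^{-s}M_O^\vee$ of level $m$ put
$$\widehat D_m(B)=\LL^{-mN}\sum_{\Omega\subset R}D(b_\Omega)\,\Psi(\Omega\times B_m).$$
If $B$ is a ball around $y$, this is $\LL^{-mN}I_D(t^{-m}M_O,y)$. The pairing is $K$-invariant, so Lemma \ref{triv} applies to the projections of its level sets to the orbits in $R^\vee$. Hence $\widehat D_m$ satisfies \eqref{dist} at level $m$. In particular, it does not depend on $s$.

Suppose that $B$ is nonempty and stable under translation by a lattice $\Gamma\supset t^mM^\vee_O$. We claim that
\begin{equation}\label{orth}
\Psi(\Omega\times B_m)=\Psi((\Omega\cap\Gamma^*)\times B_m).
\end{equation}
Choose a basis $g_i$ of $\Gamma/t^mM_O^\vee$, and partition $\Omega\setminus\Gamma^*$ according to the first $i$ with $(x,g_i)\neq0$. Over each part, $y\mapsto y+g_i/(x,g_i)$ identifies the two level sets of the pairing. This proves \eqref{orth}.

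If $B$ has level $m-1$, apply \eqref{orth} with $\Gamma=t^{m-1}M^\vee_O$. For $x\in\Gamma^*$ the pairing factors through $B_{m-1}$, and $B_m\cong B_{m-1}\times\CC^N$. Thus $\widehat D_m(B)=\widehat D_{m-1}(B)$, and the $\widehat D_m$ define an invariant distribution. Finally, \eqref{orth} for $B=y+\Gamma$ and large $m$ gives \eqref{ft}, because each $x\in\Gamma^*$ is constant on $B$.
\end{proof}

\begin{corollary}\label{weight}
The distribution $\widehat\lambda_k$ has weight $\frac12(n-1)-k$.
\end{corollary}

\begin{proof}
Let $\gamma$ be a rescaling of $M^\vee_F$. Its inverse transpose $\gamma'$ is a rescaling of $M_F$ with $w(\gamma')=-w(\gamma)$. It carries the sets $\{x\in\Gamma^*:(x,y)=c\}$ onto the sets $\{x\in(\gamma\Gamma)^*:(x,\gamma y)=c\}$. By Proposition \ref{scale},
$$I_{\lambda_k}((\gamma\Gamma)^*,\gamma y)=\LL^{kw(\gamma)}I_{\lambda_k}(\Gamma^*,y).$$
Now use \eqref{ft} and \eqref{det}.
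\end{proof}

The following uniqueness statement is the key step. For $0\leq p\leq r$ put $x_p=\sum_{i\leq p}e_{2i-1}\wedge e_{2i}$.

\begin{proposition}\label{unique}
Let $D$ be an invariant distribution of weight $\kappa$, and put $\delta_p=D(x_p+tM_O)$. If $\delta_p=0$ for every $p$ with $(n-2p)(\kappa-p)=0$, then $D=0$.
\end{proposition}

\begin{proof}
Fix $p$, and let $M'\subset M$ be the exterior square of the span of $e_{2p+1},\ldots,e_n$. Let $\gamma$ be the rescaling with $c=1$, with $c_1=c_3=\cdots=c_{2p-1}=-1$, and with all other $c_i$ zero. It fixes $x_p$, multiplies $M'_F$ by $t$, and has $w(\gamma)=n-2p$. The lattice $\gamma M_O$ contains $tM_O$, and the quotient has dimension $p(n-1)$ by \eqref{det}.

Let $z\in M'_O$ and $m\geq1$. An element of
$$\gamma(x_p+z+t^mM_O)=x_p+tz+t^m\gamma M_O$$
is a block matrix $\left(\begin{smallmatrix}A&B\\-B^T&C\end{smallmatrix}\right)$ over $O$ with $B\equiv0\bmod t^m$ and $C\equiv tz\bmod t^{m+1}$. Modulo $t$, the block $A$ differs from $x_p$ only in entries with two odd indices, so $A$ is invertible. Hence the matrix is $K$-equivalent to $x_p+(C+B^TA^{-1}B)$, which is congruent to $x_p+tz$ modulo $t^{m+1}$. By \eqref{dist} and the weight condition,
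\begin{equation}\label{step}
D(x_p+tz+t^{m+1}M_O)=\LL^{-p(n-1)-\kappa(n-2p)}D(x_p+z+t^mM_O).
\end{equation}

Now view $x_p+tM_O$ as a cylinder of level two. By the same block calculation, the ball around $x_p+tu$, for $u\in M$, is equivalent to the ball around $x_p+tz$, where $z$ is the $M'$-component of $u$. Let $M'_j\subset M'$ be the locus of rank $2j$. Since $N-\dim M'-p(n-1)=p(n-2p)$, equations \eqref{dist} and \eqref{step} give
$$\delta_p=\LL^{(n-2p)(p-\kappa)}\sum_{j\geq0}[M'_j]\,\delta_{p+j},$$
that is,
$$\big(\LL^{(n-2p)(\kappa-p)}-1\big)\delta_p=\sum_{j\geq1}[M'_j]\,\delta_{p+j}.$$
The coefficient on the left is invertible unless $(n-2p)(\kappa-p)=0$. By descending induction on $p$, all $\delta_p$ vanish.

Every ball of level $m+1$ in $M_O$ is equivalent to one on the left side of \eqref{step}. By induction on the level, $D$ vanishes on all balls of positive level in $M_O$. Multiplication by a power of $t$ takes any ball to one of these, so $D=0$.
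\end{proof}

\begin{theorem}\label{fourier}
Let $n$ be odd, and let $\lambda^\vee_{k'}$ be the canonical measure of $C^\vee_{k'}$. Then $\widehat\lambda_k=\lambda^\vee_{k'}$. In particular, for every lattice $\Gamma\subset M_F$,
$$\lambda_k(\Gamma)=\vol\Gamma\cdot\lambda^\vee_{k'}(\Gamma^*).$$
\end{theorem}

\begin{proof}
Both distributions have weight $k'$. As $n$ is odd, $(n-2p)(k'-p)$ vanishes only for $p=k'$. A form of rank $2k'$ is a smooth point of $C^\vee_{k'}$, so $\lambda^\vee_{k'}$ takes the invertible value $\LL^{-\dim C^\vee_{k'}}$ on the ball of level one around it. Proposition \ref{unique} then gives $\widehat\lambda_k=c\lambda^\vee_{k'}$ for some $c\in\RR$. Evaluation on $M_O^\vee$ gives $\lambda_k(M_O)=c\lambda^\vee_{k'}(M^\vee_O)$. By Proposition \ref{mass} these two masses are equal and invertible, so $c=1$. The last statement is \eqref{ft} for the lattice $\Gamma^*$ and $y=0$.
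\end{proof}

\section{Comparison of zeta functions and stringy $E$-functions}\label{sec.comp}

Let $\nu$ and $\nu^\vee$ be the canonical measures of $C_k$ and $C^\vee_{k'}$ with the ideals of our convention. We will only use the following properties, for cylinders $A$, $B$ and lattices $\Gamma$:
\begin{equation}\label{props}
\begin{gathered}
\nu(tA)=\LL^{-hk}\nu(A),\qquad \nu^\vee(tB)=\LL^{-hk'}\nu^\vee(B),\\
\nu(\Gamma)=\vol\Gamma\cdot\nu^\vee(\Gamma^*),\qquad \nu(M_O)=\tbinom rk_{\LL^{-2}}.
\end{gathered}
\end{equation}
For odd $n$ they have just been proved. For even $n$ they are proved in Proposition \ref{even}.

\begin{proof}[Proof of Theorem \ref{main.zeta}]
For $m\geq0$ consider the lattices
$$\Gamma_m=W^\perp_O+t^mM_O,\qquad\Gamma'_m=W_O+t^mM^\vee_O .$$
We have $\vol\Gamma_m=\LL^{-ml}$ and $\Gamma_m^*=t^{-m}\Gamma'_m$. By \eqref{props},
$$\alpha_m:=\LL^{ml}\nu(\Gamma_m)=\LL^{mhk'}\nu^\vee(\Gamma'_m).$$

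Let $m\geq1$. Then $\Gamma_m\cap tM_O=t\Gamma_{m-1}$. So the arcs of $C_k$ in $\Gamma_m\setminus t\Gamma_{m-1}$ are exactly the arcs of $C_k\setminus\{0\}$ whose projection to $\PP C_k$ satisfies $\ord I_{X_W}\geq m$. This projection is a Zariski locally trivial $\CC^*$-bundle, so taking preimages multiplies the canonical measure by $1-\LL^{-1}$. The same applies to $Y_W$. Using $l-hk=e$ and $N-l+e=hk'$, we get
\begin{equation}\label{compare}
\begin{split}
(1-\LL^{-1})\,v_m(X_W)&=\alpha_m-\LL^e\alpha_{m-1},\\
(1-\LL^{-1})\,\LL^{me}v_m(Y_W)&=\alpha_m-\alpha_{m-1}.
\end{split}
\end{equation}
Consequently $(1-T)(1-\LL^eT)\sum_{m\geq0}\alpha_mT^m$ is equal to each of
$$(1-T)\alpha_0+(1-\LL^{-1})\zeta(X_W;T),\qquad(1-\LL^eT)\alpha_0+(1-\LL^{-1})\zeta(Y_W;\LL^eT).$$
Since $\alpha_0=\binom rk_{\LL^{-2}}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $e=0$, so $v_m(X_W)=v_m(Y_W)$ for all $m\geq 1$ by \eqref{compare}. Both expected dimensions are $2kk'-1$. It remains to apply Proposition \ref{crit} to both sides.
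\end{proof}

One implication survives when the expected dimensions differ.

\begin{corollary}\label{oneway}
If $e\geq0$ and $X_W$ is a log terminal section, then so is $Y_W$, and
$$\LL^{-\dim Y_W}[Y_W]_{st}=\zeta(X_W;\LL^{-e})+\frac{1-\LL^{-e}}{1-\LL^{-1}}\binom rk_{\LL^{-2}}.$$
\end{corollary}

\begin{proof}
The sequence $v_m$ converges if and only if the coefficients of $\zeta$ tend to zero. This property is preserved by the substitution $T\mapsto\LL^{-e}T$. Apply Theorem \ref{main.zeta} and Proposition \ref{crit}.
\end{proof}

\section{Even-dimensional case}\label{sec.even}

Let $n=2r$. Put $\widetilde V=V\oplus\CC e_{n+1}$, so that $\Lambda^2\widetilde V=M\oplus V$. Let $\widetilde\lambda_k$ be the canonical measure of the cone $\widetilde C_k\subset\Lambda^2\widetilde V$. We show that Han's modified measure is the direct image of this unmodified one. This completes the proofs of Theorems \ref{main} and \ref{main.zeta}.

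\begin{proposition}\label{even}
For every cylinder $A\subset M_O$ we have $\nu(A)=\widetilde\lambda_k(A\times V_O)$. If $\nu$ is extended to $M_F$ by this formula, and $\nu^\vee$ is extended similarly, then \eqref{props} holds.
\end{proposition}

\begin{proof}
Let $Z'\to Z$ be the total space of $U$. The map $(U,x,y)\mapsto x+y\wedge e_{n+1}$ is a proper birational morphism $Z'\to\widetilde C_k$. Over the chart in the proof of Proposition \ref{omega}, the generator of the canonical module of $\widetilde C_k$ pulls back to
$$\phi^{-(n-2k)}dA\,d(AQ)\,dy=\phi^{n-2k}dA\,dQ\,dy.$$
By $GL(V)$-equivariance, $K_{Z'/\widetilde C_k}$ is the pullback of $(n-2k)\Delta$. On the other hand, $\fa\OO_Z=\OO(-\Delta)$, so $\nu$ is computed on $Z$ with the same divisor $(n-2k)\Delta$. Since $Z'\to Z$ is a vector bundle, the first claim follows.

The rescaling with $c=1$, $c_{n+1}=-1$ and all other $c_i$ zero acts by $t$ on $M_F$ and trivially on $V_F$. It has $w=n-1=h$, which gives the first line of \eqref{props}. The second line follows from Theorem \ref{fourier} for the lattice $\Gamma\oplus V_O$ and from Proposition \ref{mass}.
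\end{proof}

It was observed in \cite[Section 6]{BL} that for even $n$ the expected relation between the unmodified stringy $E$-functions of $X_W$ and $Y_W$ fails. Corollary \ref{weight} shows why: $\widehat\lambda_k$ has half-integral weight, so it is not the canonical measure of any Pfaffian cone. We can nevertheless identify it.

\medskip
Let $W$ be generic of dimension $nk$, so that $X_W$ has trivial canonical class, and let $H\subset\PP W$ be the Pfaffian hypersurface. Then $K_{\PP W}+2kH\sim0$. Blowing up the rank loci in increasing order gives a log resolution of the Pfaffian hypersurface (see \cite{Th} and \cite[Section 3]{BL}). The divisor over the locus of corank $2j$ has discrepancy $j(2j-1)-1$, and the Pfaffian vanishes on it to order $j$. The log discrepancies of $(\PP W,2kH)$ are therefore $a_j=j(2j-1-2k)$. Some are negative, but none is zero, so the sum in \eqref{st} on this resolution defines a class $[\PP W,2kH]_{st}$.

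\begin{proposition}
In this situation the unmodified stringy class $[X_W,\OO]_{st}$ satisfies
$$[\PP W,2kH]_{st}=(-1)^k\LL^{k^2}\prod_{i=1}^k\frac{\LL^{2i}-1}{\LL^{2i-1}-1}\cdot[X_W,\OO]_{st}.$$
\end{proposition}

\begin{proof}
For a cylinder $B\subset M_F^\vee$ consider the Laurent series $\int_BS^{\ord\Pf}d\mu$ in a variable $S$. On the above resolution of $M^\vee$, the measure of the part of a cylinder with prescribed contact orders is a geometric progression in each order, once that order exceeds the level. So the series is a Laurent polynomial divided by $\prod_{j=1}^r(1-\LL^{-j(2j-1)}S^j)$. This denominator is invertible at $S=\LL^{2k}$, and we let $D(B)$ be the value there.

The identity \eqref{dist} holds for the series, hence for $D$. A rescaling multiplies $\Pf$ by $t^{w/2}$, so $D$ has weight $\kappa=\frac12(n-1)-k$. Now $(n-2p)(\kappa-p)$ vanishes only for $p=r$, and $D$ takes the value $\LL^{-N}$ on the corresponding ball. By Corollary \ref{weight} and Proposition \ref{unique}, $\widehat\lambda_k=cD$. The proof of \eqref{igusa} is valid with $S$ in place of $\LL^{-s}$, so evaluation on $M_O^\vee$ gives
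$$c=\frac{\lambda_k(M_O)}{J_r(-2k)}=\prod_{i=1}^k\frac{1-\LL^{2i-1}}{1-\LL^{-2i}}.$$

The derivation of \eqref{compare} applies to $\lambda_k$ and $cD$, with $hk$, $hk'$ and $e$ replaced by $nk$, $N-nk$ and $0$. The role of $Y_W$ is played by $\PP W\subset\PP M^\vee$. Computing both sides as in Remark \ref{generic}, the second before specializing $S$, we get
$$\LL^{-\dim X_W}[X_W,\OO]_{st}=c\,\LL^{-\dim\PP W}[\PP W,2kH]_{st}.$$
It remains to note that $\dim\PP W-\dim X_W=2k^2+k$.
\end{proof}

\section{Joins and nonlinear sections}\label{sec.join}

We now take finitely many triples $(V_i,k_i,k'_i)$ as in Section \ref{sec.def}, with corresponding numbers $r_i$ and $h_i$. Put
$$M=\bigoplus_i\Lambda^2V_i,\qquad C=\prod_iC_{k_i},\qquad C^\vee=\prod_iC^\vee_{k'_i},$$
and equip each product with the product of the ideals of its factors. Thus $\PP C$ and $\PP C^\vee$ are joins of Pfaffian varieties. For a proper nonzero subspace $W\subset M^\vee$ put $X_W=\PP C\cap\PP W^\perp$ and $Y_W=\PP C^\vee\cap\PP W$.

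\begin{theorem}\label{join}
Theorems \ref{main} and \ref{main.zeta} hold for these sections, with $hk$ replaced by $\sum h_ik_i$ and $\binom rk_{\LL^{-2}}$ replaced by $\prod\binom{r_i}{k_i}_{\LL^{-2}}$.
\end{theorem}

\begin{proof}
The canonical measures are computed on products of the resolutions of Section \ref{sec.meas}. It suffices to prove the analog of \eqref{props}. By the argument of Proposition \ref{even}, we may assume that all $\dim V_i$ are odd.

Let $K$ be the product of the groups attached to the factors. Its orbits are products of orbits, so Lemma \ref{triv} and Proposition \ref{transform} hold with the same proofs. The measures $\nu$ and $\nu^\vee$ are invariant distributions whose values on balls are the products of the values on the factors. This gives their homogeneity and total mass.

We claim that $\Psi(\prod\Omega_i\times\{y\})=\prod\Psi(\Omega_i\times\{y_i\})$. The orbits are cones, so it is enough to consider two cones with linear functions. Suppose that their fibers over $0$ and $1$ have classes $a_0,a_1$ and $b_0,b_1$. The fibers over $0$ and $1$ of the sum of the two functions have classes
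$$a_0b_0+(\LL-1)a_1b_1\quad\text{and}\quad a_0b_1+a_1b_0+(\LL-2)a_1b_1 .$$
Their difference is $(a_0-a_1)(b_0-b_1)$, which proves the claim. Hence $\widehat\nu$ is also multiplicative on balls. By Theorem \ref{fourier} it agrees with $\nu^\vee$ on balls, and therefore on all cylinders. The identity for lattices follows from \eqref{ft}.
\end{proof}

\begin{corollary}
Let $\dim V=2k+2k'+1$, and let $g\in GL(\Lambda^2V)$ be arbitrary. Then $\PP C_k\cap g\,\PP C_{k'}$ is log terminal of dimension $4kk'-1$ if and only if $\PP C^\vee_{k'}\cap(g^T)^{-1}\PP C^\vee_k$ is. In this case they have the same stringy class.
\end{corollary}

\begin{proof}
Apply Theorem \ref{join} to $C=C_k\times C_{k'}$, with $W^\perp=\{(gx,x)\}$ and $W=\{(y,-g^Ty)\}$.
\end{proof}

For $k=k'=1$ these are intersections of two copies of $G(2,5)$ in $\PP^9$. When they are smooth threefolds, the equality of their classes after inverting $\LL$ is due to Borisov, C\u ald\u araru and Perry \cite{BCP}.

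\section{Comments}\label{sec.last}

We end with examples that show why the theorems take the form they do, and with an open question.

\begin{remark}\label{node}
Theorem \ref{main} cannot be stated only in terms of Hodge numbers. Cut $G(2,9)$ by eight general hyperplanes and then by a general tangent hyperplane. The dual defect of $G(2,9)$ is two and disappears after two general cuts, so the resulting fivefold $X_W$ has one node and no other singularity. The blowup of the node has a four-dimensional quadric as exceptional divisor, with discrepancy three. So the node contributes $((uv)^2+uv+1)/(uv+1)$, and the common stringy $E$-function of $X_W$ and $Y_W$ is not a polynomial. In particular, it differs from the generic one.
\end{remark}

\begin{remark}
For $e\neq0$ the relation \eqref{han} can fail even if both sides are log terminal sections, so the variable $T$ is needed. By Theorem \ref{main.zeta}, the relation is equivalent to $\zeta(X_W;1)=\LL^e\zeta(X_W;\LL^{-e})$. Take $n=7$, $k=1$ and $l=8$, so that $e=1$. As above, choose $W$ so that $X_W$ is a surface with one node. Then $Y_W$ is a log terminal section by Corollary \ref{oneway}. Counting jets on a quadric cone gives
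$$\zeta(X_W;T)=\LL^{-2}[X_W]\,T+\frac{(\LL^{-1}-\LL^{-2})T^2}{1-\LL^{-1}T^2},$$
and the relation fails, even after applying $E$.
\end{remark}

\begin{remark}
Theorem \ref{main.zeta} also has content for sections of excess dimension. Let $n=5$, and let $W^\perp$ be spanned by a bivector of rank two. Then $e=4$, the scheme $X_W$ is a point, and $v_m(X_W)=\LL^{3m}$. The other side is the Schubert divisor in $G(2,5)$. Substituting $T=\LL^{-4}$ gives $[Y_W]_{st}=[\PP^2][\PP^3]$, which is indeed the class of its small resolution.
\end{remark}

\begin{remark}
Our method compares measures. It does not produce an isomorphism of cohomology spaces, and it says nothing about elliptic genera. It would be interesting to know whether these refinements, proposed for generic $W$ in \cite{BL}, hold for all log terminal sections.
\end{remark}

\section{Appendix}\label{Appendix}

Here we prove Proposition \ref{crit}. We use two standard results.

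\begin{itemize}
\item \emph{Connectedness} \cite[Theorem 5.48]{KM}. Let $g:P'\to B$ be proper and birational, with $P'$ smooth and $B$ normal. Let $D$ be a divisor with simple normal crossing support such that $g_*D$ is effective and $-(K_{P'}+D)$ is $g$-nef. Then the union $D^{\geq1}$ of the components with coefficient at least one meets each fiber of $g$ in a connected set.
\item \emph{Normality} \cite[Proposition 5.51]{KM}. If $S$ is a reduced divisor and $(B,S)$ is purely log terminal, then $S$ is normal.
\end{itemize}

We may assume that $X$ is not empty. Let $f:P'\to P$ be a log resolution of $\fa I_X$, with $G$ and $a_j$ as in Section \ref{sec.def}. Put $N_j=\ord_{D_j}I_X$ and $b_j=a_j-lN_j$. Put also $c_m=\LL^{ml}\nu_P\{\ord I_X=m\}$ and $v_m=v_m(X)$. Then
$$c_m=v_m-\LL^{-l}v_{m+1},\qquad v_m=\sum_{i\geq0}\LL^{-il}c_{m+i}.$$
So $v_m$ converges if and only if $c_m$ does, and then $\lim c_m=(1-\LL^{-l})\lim v_m$. Sorting the arcs of $P'$ by their orders of contact $u_j\geq0$ with the $D_j$, we get
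\begin{equation}\label{cm}
c_m=\LL^{-\dim P}\sum_{u:\ \sum N_ju_j=m}[D^\circ_{J(u)}]\,(\LL-1)^{|J(u)|}\,\LL^{-\sum b_ju_j},
\end{equation}
where $J(u)=\{j:u_j>0\}$.

\begin{lemma}\label{A1}
If $c_m$ converges, then all $b_j\geq0$, and the divisors $D_j$ with $b_j=0$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Apply the continuous homomorphism $E(\,\cdot\,;z,z):\RR\to\ZZ((z^{-1}))$. A term of \eqref{cm} with nonempty stratum has degree $-2\sum b_ju_j$ and positive leading coefficient, so leading terms do not cancel. If $b_j<0$, then $N_j>0$, and the terms with $J(u)=\{j\}$ make the degrees of the $c_m$ unbounded. This contradicts convergence, so all $b_j\geq0$.

Suppose that $b_i=b_j=0$ and $D_i\cap D_j\neq\emptyset$ with $i\neq j$. Then $N_i,N_j>0$. The constant term of $c_m$ is at least the number of positive solutions of $N_iu_i+N_ju_j=m$. This is unbounded, which again contradicts convergence.
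\end{proof}

\begin{lemma}\label{A2}
If all $b_j\geq0$, then $X$ is reduced of pure codimension $l$, and $\fa$ does not vanish on any component of $X$.
\end{lemma}

\begin{proof}
The hypothesis says that $(P,\fa I_X^l)$ is log canonical. So every prime divisor $\Theta$ over $P$ has log discrepancy at least $l\ord_\Theta I_X+\ord_\Theta\fa$ with respect to $P$.

Let $\eta$ be the generic point of a component of $X$, and let $c\leq l$ be its codimension. The residue field of $\OO_{P,\eta}$ is infinite, so $I_X\OO_{P,\eta}$ has a reduction $I'$ generated by $c$ elements. If $c=l$, we take $I'=I_X\OO_{P,\eta}$. The generators form a regular sequence. Hence the blowup $B'$ of $I'$ is Gorenstein, its exceptional divisor $S'$ is the projective space $\PP^{c-1}$ over $\OO_{P,\eta}/I'$, and its relative canonical divisor is $(c-1)S'$.

Let $\Theta$ be a prime divisor over $S'$ on the normalization of $B'$. Put $s=\ord_\Theta I'=\ord_\Theta I_X\geq1$, and let $\tau\geq0$ be the order of the conductor along $\Theta$. The log discrepancy of $\Theta$ is $1+(c-1)s-\tau$. Therefore
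$$(l-c+1)s+\tau+\ord_\Theta\fa\leq1,$$
which forces $c=l$, $s=1$ and $\tau=\ord_\Theta\fa=0$. Thus $\fa$ is trivial at $\eta$, and at the generic point of $S'$ the scheme $B'$ is normal and $S'$ is reduced. It follows that $X$ is generically reduced of pure codimension $l$. It is then Cohen-Macaulay, hence reduced.
\end{proof}

Assume from now on that the conclusion of Lemma \ref{A2} holds. This is automatic if $X$ is a log terminal section, and it follows from the two lemmas if $c_m$ converges. The blowup $B$ of $P$ along $X$ is Gorenstein, with exceptional divisor $S=X\times\PP^{l-1}$ and $K_{B/P}=(l-1)S$. Since $S$ is a reduced Cartier divisor with normal complement, $B$ is normal. The resolution $f$ factors through $g:P'\to B$, and for $D=\sum(1-b_j)D_j$ we have
\begin{equation}\label{crep}
K_{P'}+D=g^*(K_B+S)+G .
\end{equation}
The components of the strict transform $\widehat S$ of $S$ have $N_j=1$ and $b_j=0$.

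\begin{lemma}\label{A3}
If $b_j>0$ for every $D_j\not\subset\widehat S$ that meets $\widehat S$, then $b_j>0$ for every $D_j\not\subset\widehat S$.
\end{lemma}

\begin{proof}
The divisor $g_*D=S+g_*G$ is effective and $-G$ is $g$-nef, so the connectedness theorem applies. The set $D^{\geq1}$ is the union of the $D_j$ with $b_j\leq0$. These have $N_j>0$, so they map into $S$. Thus every fiber that meets $D^{\geq1}$ also meets $\widehat S$. By hypothesis $\widehat S$ is open and closed in $D^{\geq1}$, so $D^{\geq1}=\widehat S$.
\end{proof}

If $X$ is normal, then $\widehat S$ is smooth. Restricting \eqref{crep} to it and using adjunction, we get
\begin{equation}\label{adj}
K_{\widehat S/S}-G|_{\widehat S}=\sum_{D_j\not\subset\widehat S}(b_j-1)D_j|_{\widehat S}.
\end{equation}
Also, $(S,\fa\OO_S)$ is log terminal if and only if $(X,\fa\OO_X)$ is, and then $[S]_{st}=[\PP^{l-1}][X]_{st}$.

\begin{proof}[Proof of Proposition \ref{crit}]
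Suppose that $c_m$ converges. By Lemmas \ref{A1} and \ref{A3}, $\widehat S$ is smooth and $b_j>0$ for all other $D_j$. Since $G$ is effective, \eqref{crep} shows that $(B,S)$ is purely log terminal. So $S$, and hence $X$, is normal. By \eqref{adj}, $X$ is a log terminal section.

Conversely, let $X$ be a log terminal section. By \eqref{adj} and Lemma \ref{A3}, $b_j>0$ for all $D_j\not\subset\widehat S$. In \eqref{cm} we may treat $\widehat S$ as a single divisor $D_0$, with $N_0=1$ and $b_0=0$. The sum of the terms with $u_0=0$ tends to zero as $m\to\infty$. The other terms are indexed by the $(u_j)_{j\neq0}$ with $\sum_{j\neq0}N_ju_j<m$, and they do not otherwise depend on $m$. Summing the geometric series and using \eqref{adj}, we obtain
\begin{align*}
\lim_{m\to\infty}c_m&=\LL^{-\dim P}(\LL-1)\sum_{J\not\ni0}[D^\circ_{J\cup\{0\}}]\prod_{j\in J}\frac{\LL-1}{\LL^{b_j}-1}\\
&=\LL^{-\dim P}(\LL-1)[S]_{st}=\LL^{-\dim P}(\LL^l-1)[X]_{st}.
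\end{align*}
Division by $1-\LL^{-l}$ gives $\lim v_m=\LL^{l-\dim P}[X]_{st}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} A. Aizenbud, N. Avni, \emph{Counting points of schemes over finite rings and counting representations of arithmetic lattices.} Duke Math. J. 167 (2018), 2721--2743.

\bibitem{Bat} V. Batyrev, \emph{Stringy Hodge numbers of varieties with Gorenstein canonical singularities.} Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), 1--32, World Sci., 1998.

\bibitem{Bor} L. Borisov, \emph{The class of the affine line is a zero divisor in the Grothendieck ring.} J. Algebraic Geom. 27 (2018), 203--209.

\bibitem{BC} L. Borisov, A. C\u ald\u araru, \emph{The Pfaffian-Grassmannian derived equivalence.} J. Algebraic Geom. 18 (2009), 201--222.

\bibitem{BCP} L. Borisov, A. C\u ald\u araru, A. Perry, \emph{Intersections of two Grassmannians in $\PP^9$.} J. Reine Angew. Math. 760 (2020), 133--162.

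\bibitem{BL} L. Borisov, A. Libgober, \emph{Stringy $E$-functions of Pfaffian-Grassmannian double mirrors.} arXiv:1502.03702.

\bibitem{CL} R. Cluckers, F. Loeser, \emph{Constructible exponential functions, motivic Fourier transform and transfer principle.} Ann. of Math. 171 (2010), 1011--1065.

\bibitem{DG} P. Delsarte, J.-M. Goethals, \emph{Alternating bilinear forms over $GF(q)$.} J. Combin. Theory Ser. A 19 (1975), 26--50.

\bibitem{DL} J. Denef, F. Loeser, \emph{Motivic integration, quotient singularities and the McKay correspondence.} Compositio Math. 131 (2002), 267--290.

\bibitem{Han} Z. Han, \emph{Stringy Hodge numbers of Pfaffian double mirrors and Homological Projective Duality.} arXiv:2409.17449.

\bibitem{Igusa} J.-I. Igusa, \emph{An introduction to the theory of local zeta functions.} AMS/IP Stud. Adv. Math. 14, 2000.

\bibitem{KL} H. Kleppe, D. Laksov, \emph{The algebraic structure and deformation of Pfaffian schemes.} J. Algebra 64 (1980), 167--189.

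\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties.} Cambridge Tracts in Math. 134, 1998.

\bibitem{Kuz} A. Kuznetsov, \emph{Semiorthogonal decompositions in algebraic geometry.} arXiv:1404.3143.

\bibitem{Mus} M. Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities.} Invent. Math. 145 (2001), 397--424.

\bibitem{Raicu} C. Raicu, \emph{Characters of equivariant $\mathcal D$-modules on spaces of matrices.} arXiv:1507.06621.

\bibitem{Rodland} E. R\o dland, \emph{The Pfaffian Calabi-Yau, its mirror, and their link to the Grassmannian $G(2,7)$.} Compositio Math. 122 (2000), 135--149.

\bibitem{Ros} T. Rossmann, \emph{The average size of the kernel of a matrix and orbits of linear groups, II: duality.} arXiv:1807.01101.

\bibitem{Th} M. Thaddeus, \emph{Complete collineations revisited.} Math. Ann. 315 (1999), 469--495.

\bibitem{Weil} A. Weil, \emph{Fonction z\^eta et distributions.} S\'eminaire Bourbaki, Exp. 312, 1966.

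\end{thebibliography}
\end{document}
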